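\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Asymptotic number and distribution of real inflection points\\ of complete linear series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We prove a real counterpart of the Mumford--Neeman theorem: on any real algebraic curve, we find the asymptotic number and the limit distribution of the real inflection points of line bundles of large degree. More generally, we obtain an asymptotic real de Jonqui\`eres formula, with the optimal bound of Klein type for its leading term.

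\section{Introduction}
Let $L$ be a nonspecial line bundle on a compact Riemann surface $X$ of genus $g\geq1$, and let $n=h^0(L)\geq 1$. An inflection point, or Weierstrass point, of $L$ is a point where some nonzero section vanishes to order at least $n$. By Pl\"ucker's formula there are $gn^2$ of them, counted with weights. By a theorem of Mumford \cite{mu} and Neeman \cite{ne}, the inflection points of the powers of an ample line bundle equidistribute for the Bergman measure.

De Jonqui\`eres' formula extends this count to several points of contact. For $1\leq k\leq g$ and a general line bundle $L$ of degree $n_1+\dots+n_k+g-k$, there are
\begin{equation}\label{dj}
\frac{g!}{(g-k)!}\,n_1^2\cdots n_k^2
\end{equation}
tuples $(p_1,\dots,p_k,E)$, with $p_i\in X$ and $E$ an effective divisor, such that $n_1p_1+\dots+n_kp_k+E\in|L|$. See \cite[Chapter VIII]{acgh}.

Suppose now that $X$ and $L$ are defined over $\R$. \emph{How many of these inflection points and contacts are real? Where do they lie on the real locus?} We solve both problems for every real curve as the degree of $L$ tends to infinity.

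The counting problem goes back to Klein \cite{kl}, who proved that at most one third of the flexes of a smooth real plane curve are real (see \cite{bl} for curves attaining this bound). For complete linear series the answer is known in genus one, where inflection points are translates of torsion points; see Garay L\'opez \cite{ga}, who also constructed curves of genus four with $30$ real Weierstrass points. Biswas, Cotterill and Garay L\'opez \cite{bcg} took up the problem for the multiples of a hyperelliptic pencil. They computed the contribution of the ramification points and, for curves close to a chain of elliptic curves, related the count to incomplete series on elliptic curves, which were studied further in \cite{cg}. To our knowledge, the asymptotic count on an arbitrary curve of genus $g\geq2$ was not known. As for the distribution, the Mumford--Neeman theorem has a non-Archimedean version, due to Amini \cite{am}, and a tropical one, due to Richman \cite{ri}. We know of no earlier real version. It cannot be read off the complex one, since the Bergman measure gives no mass to the real locus.

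\subsection*{Statements of the results}
Let $X$ be a smooth real projective curve of genus $g\geq1$ whose real locus $\R X=O_1\sqcup\dots\sqcup O_s$ is not empty. We call its components $O_j$ ovals. The \emph{type} of a real divisor is the vector of $(\Z/2)^s$ formed by the parities of its degrees on the ovals. It depends only on the associated line bundle. We denote by $e_1,\dots,e_s$ the standard basis of $(\Z/2)^s$, and we set
$$\delta=\frac{1}{(2g-1)(g+3)}.$$

\begin{defi}
Let $1\leq k\leq g$, let $\bn=(n_1,\dots,n_k)$ be positive integers, and let $L$ be a real line bundle of degree $d=n_1+\dots+n_k+g-k$. A \emph{real contact of orders $\bn$} is a tuple $(p_1,\dots,p_k,E)$, with $p_i\in\R X$ and $E$ a real effective divisor, such that $\sum n_ip_i+E\in|L|$. It is \emph{simple} if the $p_i$ are distinct, none of them lies in $E$, and $h^0(p_1+\dots+p_k+E)=1$. We denote by $N(L,\bn)$ the number of connected components of the set of real contacts.
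\end{defi}

For almost every $L$, the real contacts are simple and finite in number, and $N(L,\bn)$ counts them. Our main theorem needs no genericity assumption on $X$ or $L$.

\begin{theo}\label{num}
For every $\bn$ and every real line bundle $L$ of degree $d$ and type $\lambda$,
$$\left|\frac{N(L,\bn)}{n_1\cdots n_k}-c(X,\lambda,\bn)\right|\leq \frac{C}{(\max_i n_i)^{\delta}}.$$
Here $C$ depends only on $X$, and $c(X,\lambda,\bn)$ depends on $\bn$ only through $k$ and the parities of the $n_i$. If $c(X,\lambda,\bn)=0$, there are no real contacts. Moreover,
\begin{equation}\label{klein}
c(X,\lambda,\bn)\leq\frac{g!}{(g-k)!}\prod_{i=1}^k\gcd(2,n_i),
\end{equation}
and for all $g$, $k$ and $\bn$ the right-hand side is the supremum of $c(X,\lambda,\bn)$ over $X$ and $\lambda$.
\end{theo}

Comparing with \eqref{dj}, the real contacts form a proportion at most $(1+o(1))\prod\gcd(2,n_i)/n_i$ of the complex count. For a single contact of order three, this product is Klein's fraction $1/3$.

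For $k=1$ we obtain a real Mumford--Neeman theorem. Write $W_L(A)$ for the total weight of the inflection points of $L$ lying in $A\subset X$. The real line bundles of given degree and type form a torus, which carries a Haar probability measure. Let $D_\tau$ be the effective divisor, almost surely unique, of a random real line bundle of degree $g$ and type $\tau$. By an \emph{arc} we mean a connected subset of $\R X$.

\begin{cor}\label{mn}
For every type $\lambda$ there is a measure $\mu_\lambda$ on $\R X$ such that, for every nonspecial real line bundle $L$ of type $\lambda$ with $n=h^0(L)\geq1$ and every arc $A$,
$$|W_L(A)-n\,\mu_\lambda(A)|\leq C\,n^{1-\delta},$$
where $C$ depends only on $X$. The parity of $n$ is determined by $\lambda$, and the following hold.
\begin{enumerate}
\item For $A\subset O_j$, the number $\mu_\lambda(A)$ is the expected number of points of $D_{\lambda+(n-1)e_j}$ in $A$.
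\item The measure $\mu_\lambda$ has a continuous positive density on $O_j$, unless $s=g+1$ and $\lambda+ne_j=(1,\dots,1)$. In that case $O_j$ contains no inflection point.
\item The mass of $\mu_\lambda$ is at most $g$ if $n$ is odd and at most $2g$ if $n$ is even. Both bounds are optimal in every genus.
\end{enumerate}
\end{cor}

The classical case is that of the Weierstrass points of order $m$, that is $L=K_X^m$. Olsen \cite{ol} proved that they are dense in $X$ as $m$ varies.

\begin{cor}\label{pluri}
Let $g\geq2$. The number of real Weierstrass points of order $m$, counted with or without weights, is
$$c(X)\,(2m-1)(g-1)+O(m^{1-\delta}),\qquad c(X)>0,$$
and the union of these points over all $m$ is dense in $\R X$. The supremum of $c(X)$ over the real curves of genus $g$ is $g$ if $g$ is even and $2g$ if $g$ is odd.
\end{cor}

These statements come from an equidistribution theorem for the points of contact. Let
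$$\nu_{L,\bn}=\sum\delta_{(p_1,\dots,p_k)}$$
be the measure on $(\R X)^k$ obtained by summing Dirac masses over the simple real contacts of $L$. The limit measure $\mu_{\lambda,\bn}$ is defined explicitly in Section \ref{secinc}, and $c(X,\lambda,\bn)$ is its mass.

\begin{theo}\label{equi}
For every real line bundle $L$ of degree $d$ and type $\lambda$, and every product of arcs $A\subset(\R X)^k$,
$$\left|\frac{\nu_{L,\bn}(A)}{n_1\cdots n_k}-\mu_{\lambda,\bn}(A)\right|\leq\frac{C}{(\max_i n_i)^{\delta}}.$$
The set of real contacts has at most $Cn_1\cdots n_k(\max_i n_i)^{-\delta}$ connected components other than the simple contacts. The constant $C$ depends only on $X$.
\end{theo}

On average over $L$ there is no error term, in any degree.

\begin{theo}\label{mean}
If $L$ is a Haar random real line bundle of degree $d$ and type $\lambda$, then
$$\E[\nu_{L,\bn}]=n_1\cdots n_k\,\mu_{\lambda,\bn}.$$
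\end{theo}

For an individual $L$ the error term cannot be dropped. For instance, on a hyperelliptic curve whose ramification points are all real, the $g$-th multiple of the $g^1_2$ has only real inflection points \cite[Theorem 1]{bcg}. Our error estimates are for a fixed curve, and they do not determine the maximal number of real ordinary Weierstrass points in genus $g$.

\subsubsection*{Organisation of the paper}
Sections \ref{secnot} and \ref{secinfl} collect facts on real Picard varieties and inflection points. Sections \ref{secdil} and \ref{secinc} present the two tools: equidistribution of dilated Abel curves, and an incidence manifold. In Section \ref{secarea} we prove Theorem \ref{mean} by integrating over this manifold. This is the method of Shub and Smale \cite{ss}, which Ancona \cite{an} applied to the real critical points of Gaussian random pencils. In Section \ref{secdev} we show that every line bundle behaves like the average one, by counting in sliding windows as in the integral-geometric argument of Nazarov and Sodin \cite{ns}. Section \ref{secconst} deals with the bound \eqref{klein}, and Section \ref{secend} concludes.

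\section{Definitions and main tools}

\subsection{Notations}\label{secnot}
For $\lambda\in(\Z/2)^s$, let $|\lambda|$ be the number of its nonzero entries. We use the following facts from \cite{gh}. One has $s\leq g+1$. Every real point of $\Pic^d(X)$ is the class of a real divisor. The connected components of $\R\Pic^d(X)$ are the sets $P^d_\lambda$ of classes of type $\lambda$, where $|\lambda|\equiv d\pmod2$.

Let $V$ be the dual of the $g$-dimensional real vector space of real holomorphic $1$-forms. By the Abel--Jacobi theorem, $P_0^0=V/\Lambda$, where $\Lambda=V\cap H_1(X,\Z)$ is a lattice containing the classes of the ovals. This torus acts simply transitively on each $P^d_\lambda$. We write the action additively, and we use it to identify the tangent spaces of $P^d_\lambda$ with $V$ and to define its Haar probability measure. We also fix a Euclidean norm on $V$.

The real effective divisors of degree $m$ form the real locus $\R X^{(m)}$ of the symmetric power $X^{(m)}$. It is a compact analytic manifold of dimension $m$. The divisors of type $\tau$ form an open and closed subset, which is nonempty if and only if $|\tau|\leq m$ and $|\tau|\equiv m\pmod2$. We will often use that a proper algebraic subset of a smooth irreducible real variety meets the real locus in a set of measure zero.

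\subsection{Inflection points}\label{secinfl}
Let $L$ be nonspecial with $h^0(L)=n\geq1$, so that $\deg L=n+g-1$. If $a_0<\dots<a_{n-1}$ are the vanishing orders of its sections at $p$, the weight of $p$ is $\sum(a_j-j)$.

\begin{lemm}\label{weight}
Every weight is at most $g^2$. If $L$ is real, the map $(p,E)\mapsto p$ induces a bijection from the components of the set of real contacts of order $n$ to the real inflection points. A simple contact gives a point of weight one.
\end{lemm}

\begin{proof}
From $a_{n-1}\leq n+g-1$ we get $a_j-j\leq g$. For $j\leq n-g$ the bundle $L(-jp)$ has degree at least $2g-1$, so it is nonspecial. Hence $a_j=j$ for $j<n-g$, and the weight is at most $g^2$.

The real contacts above $p\in\R X$ form the real locus of $|L(-np)|$. This is a real projective space, nonempty exactly when $p$ is one of the finitely many real inflection points. If $(p,E)$ is simple, then $L(-(n-1)p)=\cO(p+E)$ has only one section up to scalars, and it has a simple zero at $p$. The vanishing orders are therefore $0,\dots,n-2,n$.
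\end{proof}

\subsection{Dilated Abel curves}\label{secdil}
Let $\gamma:\R\to\R X$ be a $1$-periodic analytic map inducing a diffeomorphism from $\R/\Z$ onto an oval. Define $u:\R\to V$ by $\langle\omega,u(t)\rangle=\int_0^t\gamma^*\omega$, so that $u(t)$ represents the class of $\gamma(t)-\gamma(0)$. Let $P$ be one of the tori $P^d_\lambda$. Equidistribution of dilated sets in a torus is a classical application of oscillatory integrals, see \cite{ra}. We need the following quantitative form.

\begin{lemm}\label{osc}
There is a constant $C$ such that, for all $z\in P$, all $n\geq1$ and every smooth function $\Psi$ on $\R\times P$ supported in $[-3,3]\times P$,
$$\left|\int_\R\Psi(t,z-nu(t))\dd t-\int_{\R\times P}\Psi\right|\leq C\,n^{-\frac1{2g-1}}\,\|\Psi\|_{C^{g+2}}.$$
\end{lemm}

\begin{proof}
Expand $\Psi(t,z-v)=\sum_{\omega\in\Lambda^*}\Psi_\omega(t)e^{2\pi i\langle\omega,v\rangle}$, where the dual lattice $\Lambda^*$ consists of real holomorphic forms. The term $\omega=0$ contributes $\int_{\R\times P}\Psi$. For $\omega\neq0$ we have $\|\Psi_\omega\|_{C^1}\leq C|\omega|^{-g-1}\|\Psi\|_{C^{g+2}}$.

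Set $a(t)=\langle\omega,u(t)\rangle/|\omega|$. A nonzero holomorphic form vanishes to order at most $2g-2$ at every point. By compactness of the oval and of the unit sphere of $V^*$, there are $c_0,C_0>0$, independent of $\omega$ and $t$, with
$$\max_{1\leq j\leq2g-1}|a^{(j)}(t)|\geq2c_0,\qquad\max_{1\leq j\leq2g}|a^{(j)}(t)|\leq C_0.$$
We can thus cut $[-3,3]$ into a bounded number of intervals, on each of which $|a^{(j)}|\geq c_0$ for some $1\leq j\leq2g-1$. On such an interval,
$$\left|\int\Psi_\omega(t)\,e^{2\pi in|\omega|a(t)}\dd t\right|\leq C(n|\omega|)^{-1/j}\,\|\Psi_\omega\|_{C^1}.$$
For $j\geq2$ this is van der Corput's lemma \cite[Chapter VIII, \S1.2]{st}. For $j=1$ it follows by integrating by parts, since $a''$ is bounded. As $|\omega|$ is bounded below on $\Lambda^*\setminus\{0\}$ and $\sum|\omega|^{-g-1}$ converges, the lemma follows.
\end{proof}

We now replace $\Psi$ by an indicator function. The word \emph{definable} refers to the o-minimal structure $\R_{\mathrm{an}}$ of globally subanalytic sets. Compact analytic manifolds are definable, and so are the restrictions of analytic maps to compact definable sets. We use three standard facts; see \cite{dm} for the first two and \cite[Section 5]{pw} for the third.
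\begin{itemize}
\item[(D1)] The fibres of a definable family have a bounded number of connected components. If they are discrete, their cardinality is a bounded definable function of the parameter.
\item[(D2)] The boundaries of the fibres of a definable family of subsets of an $m$-dimensional manifold form a definable family of sets of dimension less than $m$.
\item[(D3)] In a definable family of subsets of a fixed cube, each fibre of dimension $r$ is covered by a bounded number of images of $(0,1)^r$ under $C^1$ maps with uniformly bounded derivatives.
\end{itemize}

\begin{prop}\label{discr}
Let $(S_b)$ be a definable family of subsets of $[-1,1]\times P$. There is a constant $C$ such that, for all $b$, all $z\in P$ and all $n\geq1$,
$$\left|\int_{-1}^1\mathbf 1_{S_b}(t,z-nu(t))\dd t-\vol(S_b)\right|\leq Cn^{-\delta}.$$
\end{prop}

\begin{proof}
Let $0<\eta\leq1$. By (D2) and (D3), the boundary of $S_b$ in the $(g+1)$-dimensional manifold $\R\times P$ is covered by $O(\eta^{-g})$ balls of radius $\eta$, uniformly in $b$. Its $\eta$-neighbourhood therefore has volume $O(\eta)$.

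Let $S^+$ be the $\eta$-neighbourhood of $S_b$, and let $S^-$ be the set of points at distance greater than $\eta$ from the complement of $S_b$. Convolve their indicator functions with a standard mollifier of radius $\eta$. This gives functions $\Psi^\pm$, supported in $[-3,3]\times P$, with
$$\Psi^-\leq\mathbf 1_{S_b}\leq\Psi^+,\qquad\int(\Psi^+-\Psi^-)=O(\eta),\qquad\|\Psi^\pm\|_{C^{g+2}}=O(\eta^{-g-2}).$$
By Lemma \ref{osc}, the difference to be estimated is $O(\eta+n^{-1/(2g-1)}\eta^{-g-2})$. We take $\eta=n^{-\delta}$.
\end{proof}

\subsection{Incidence manifolds}\label{secinc}
Consider the compact $g$-dimensional manifold $\cI=(\R X)^k\times\R X^{(g-k)}$ and the map
$$\pi_\bn:\cI\to\R\Pic^d(X),\qquad(p_1,\dots,p_k,E)\mapsto\cO\Big(\sum n_ip_i+E\Big).$$
The fibre over $L$ is the set of its real contacts. The \emph{incidence manifold} of type $\lambda$ is $\cI_{\lambda,\bn}=\pi_\bn^{-1}(P^d_\lambda)$. It is a union of components of $\cI$, and it depends on the $n_i$ only through their parities.

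Write $\pi_{\mathbf1}$ for the map with all $n_i=1$, and let $\Omega$ be the pull-back by $\pi_{\mathbf1}$ of the Haar density. Let $\omega_1,\dots,\omega_g$ be a basis of real holomorphic forms, and let $\Delta$ be the covolume of $\Lambda$ in the corresponding coordinates on $V$. Where $p_1+\dots+p_k+E$ consists of distinct real points $x_1,\dots,x_g$, we have
\begin{equation}\label{omega}
\Omega=\Delta^{-1}\,\big|\det\big(\omega_j(x_i)\big)\big|.
\end{equation}

\begin{defi}
The measure $\mu_{\lambda,\bn}$ is the image of $\Omega|_{\cI_{\lambda,\bn}}$ under the projection $\cI\to(\R X)^k$. Its total mass is $c(X,\lambda,\bn)$.
\end{defi}

\begin{prop}\label{jac}
The pull-back of the Haar density by $\pi_\bn$ equals $n_1\cdots n_k\,\Omega$. The differential of $\pi_\bn$ is invertible exactly at the simple contacts.
\end{prop}

\begin{proof}
The differential of $\pi_{\mathbf1}$ is a sum of $k+1$ linear maps with values in $V$, one for each factor of $\cI$. The differential of $\pi_\bn$ is obtained by multiplying the first $k$ of them by $n_1,\dots,n_k$. These $k$ factors have dimension one, which proves the first assertion.

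The complexification of $\pi_{\mathbf1}$ is the composition $X^k\times X^{(g-k)}\to X^{(g)}\to\Pic^g(X)$. The first arrow is a local isomorphism exactly when $p_1,\dots,p_k,E$ have disjoint supports. The second is a local isomorphism at $D$ exactly when $h^0(D)=1$, see \cite[Chapter IV, \S1]{acgh}.
\end{proof}

\section{Proof of the main theorems}

\subsection{Area formula}\label{secarea}
We prove Theorem \ref{mean}. By Sard's theorem and Proposition \ref{jac}, all real contacts of almost every $L\in P^d_\lambda$ are simple. For a Borel set $A\subset(\R X)^k$, the area formula for $\pi_\bn$ gives
\begin{align*}
\E[\nu_{L,\bn}(A)]&=\int_{P^d_\lambda}\ \sum_{(p,E)\in\pi_\bn^{-1}(L)}\mathbf 1_A(p)\dd L\\
&=n_1\cdots n_k\int_{\cI_{\lambda,\bn}}\mathbf 1_A(p)\,\Omega=n_1\cdots n_k\,\mu_{\lambda,\bn}(A),
\end{align*}
where $p=(p_1,\dots,p_k)$. This is the required identity.\qed

\subsection{Deviation from the mean}\label{secdev}
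We prove Theorem \ref{equi}. By symmetry, assume that $n_1=\max_i n_i$. Fix once and for all a parametrization of each oval as in Section \ref{secdil}. Choose an oval for each of the $k$ points, and let $\gamma_i$ and $u_i$ be the corresponding maps. There are finitely many such choices. Cutting each arc in two if necessary, we may assume that $A=\prod\gamma_i(I_i)$, where the $I_i\subset[0,1)$ are intervals.

\medskip\noindent\emph{Rescaling.}
For $t\in[-1,1]^k$ and $\varepsilon\in[0,1]^k$, define
\begin{align*}
G_{t,\varepsilon}:[0,1]^k\times\R X^{(g-k)}&\longrightarrow\R\Pic^{g-k}(X),\\
(x,E)&\longmapsto\cO(E)+\sum_{i=1}^k\int_0^{x_i}u_i'(t_i+\varepsilon_i\xi)\dd\xi.
\end{align*}
This is the restriction to a compact set of a map which is analytic in $(t,\varepsilon,x,E)$. By (D1), all the fibres $G_{t,\varepsilon}^{-1}(z)$ have at most $M$ connected components, where $M$ depends only on $X$.

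Let $F(t,z)$ be the number of points $(x,E)\in G_{t,\varepsilon}^{-1}(z)$ at which the differential of $G_{t,\varepsilon}$ is invertible and $t_i+\varepsilon_ix_i\in I_i$ for all $i$. These points are isolated in the fibre, so $F\leq M$. Let $H(t,z)$ be $1$ if $z$ is a critical value of $G_{t,\varepsilon}$, and $0$ otherwise. Both $F$ and $H$ are definable jointly in $t$, $z$, $\varepsilon$ and the endpoints of the $I_i$.

From now on $\varepsilon_i=1/n_i$. Set
$$z_L(t)=L\Big(-\sum n_i\gamma_i(t_i)\Big).$$
These points lie in a component $P$ of $\R\Pic^{g-k}(X)$ which depends neither on $t$ nor on $L\in P^d_\lambda$. The $i$-th integral in the definition of $G_{t,\varepsilon}$ equals $n_i\big(u_i(t_i+x_i/n_i)-u_i(t_i)\big)$. Hence $G_{t,\varepsilon}(x,E)=z_L(t)$ if and only if
\begin{equation}\label{window}
\big(\gamma_1(t_1+x_1/n_1),\dots,\gamma_k(t_k+x_k/n_k),E\big)
\end{equation}
is a real contact of $L$. By Proposition \ref{jac}, this contact is simple if and only if the differential of $G_{t,\varepsilon}$ at $(x,E)$ is invertible.

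\medskip\noindent\emph{Simple contacts.}
A simple contact with $p_i=\gamma_i(\theta_i)$ and $\theta_i\in I_i$ is counted by $F(t,z_L(t))$ exactly when $t\in\prod[\theta_i-1/n_i,\theta_i]$. This box lies in $[-1,1]^k$ and has volume $1/(n_1\cdots n_k)$. Therefore
\begin{equation}\label{slide}
\frac{\nu_{L,\bn}(A)}{n_1\cdots n_k}=\int_{[-1,1]^k}F(t,z_L(t))\dd t.
\end{equation}
For fixed $t_2,\dots,t_k$, we have $z_L(t)=z'-n_1u_1(t_1)$ with $z'\in P$ independent of $t_1$. Apply Proposition \ref{discr} in the variables $(t_1,z)$ to the sets $\{F\geq m\}$, $1\leq m\leq M$. The parameter $b$ consists of $t_2,\dots,t_k$, of $\varepsilon$ and of the intervals. Summing over $m$ and integrating over $t_2,\dots,t_k$, we get from \eqref{slide}
\begin{equation}\label{conc}
\frac{\nu_{L,\bn}(A)}{n_1\cdots n_k}=\int_{[-1,1]^k\times P}F+O(n_1^{-\delta}).
\end{equation}
The implied constant depends only on $X$, since there are finitely many possibilities for $k$, the ovals and $P$.

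The integral in \eqref{conc} does not depend on $L\in P_\lambda^d$. To identify it, we average \eqref{slide} over $L$. For each $t$, the point $z_L(t)$ is Haar distributed in $P$. So the right-hand side of \eqref{slide} averages to this integral, while the left-hand side averages to $\mu_{\lambda,\bn}(A)$ by Theorem \ref{mean}. This proves the first assertion of Theorem \ref{equi}.

\medskip\noindent\emph{The other components.}
By Sard's theorem, $\int_PH(t,z)\dd z=0$ for every $t$. Applying Proposition \ref{discr} in the same way to $\{H=1\}$ gives
$$\int_{[-1,1]^k}H(t,z_L(t))\dd t=O(n_1^{-\delta}).$$
Simple contacts are isolated in $\pi_\bn^{-1}(L)$, so the other components contain no simple contact. Suppose that $N'$ of these components lie over the chosen ovals. Mark one point in each, and let $\theta\in[0,1)^k$ denote its parameter. For $t\in\prod[\theta_i-1/n_i,\theta_i]$, the marked point is of the form \eqref{window}, and so $H(t,z_L(t))=1$.

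A given $t$ belongs to at most $M$ of these $N'$ boxes. Indeed, the continuous map \eqref{window} sends each component of $G_{t,\varepsilon}^{-1}(z_L(t))$ into a single component of $\pi_\bn^{-1}(L)$. It follows that
$$\frac{N'}{n_1\cdots n_k}\leq M\int_{[-1,1]^k}H(t,z_L(t))\dd t=O(n_1^{-\delta}).$$
Summing over the choices of ovals completes the proof of Theorem \ref{equi}.\qed

\subsection{Computation of the optimal constant}\label{secconst}
Since Theorem \ref{mean} is exact, the leading constant can be computed in the lowest degree allowed by the parities.

\begin{prop}\label{upper}
Inequality \eqref{klein} holds.
\end{prop}

\begin{proof}
Set $\kappa_i=\gcd(2,n_i)$. Then $\kappa_i\equiv n_i\pmod2$, so $c(X,\lambda,\bn)=c(X,\lambda,\kappa)$. By Theorem \ref{mean}, the mean number of real contacts of orders $\kappa$ is $c(X,\lambda,\kappa)\prod\kappa_i$. For almost every real line bundle, the number of real contacts is at most the complex number $\frac{g!}{(g-k)!}\prod\kappa_i^2$ given by \eqref{dj}. We divide by $\prod\kappa_i$.
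\end{proof}

\begin{prop}\label{sharp}
For every $g\geq1$ and $\eta>0$, there is a real curve $X$ of genus $g$ with $g+1$ ovals such that, for all $k$ and $\bn$, the type $\lambda=d\,e_{g+1}$ satisfies
$$c(X,\lambda,\bn)\geq(1-\eta)\,\frac{g!}{(g-k)!}\prod_{i=1}^k\gcd(2,n_i).$$
\end{prop}

\begin{proof}
Let $R>1$, $b_j=R^j$ and $Q(x)=\prod_{j=1}^g(x+b_j^2)$. For small $\rho>0$, the equation
$$y^2=x\,\big(Q(x)^2-\rho^2\big)$$
defines a smooth real curve $X$ of genus $g$. For $j\leq g$ it has an oval $O_j$ over the component of $\{|Q|\leq\rho\}$ containing $-b_j^2$, and it has an oval $O_{g+1}$ over $[0,+\infty]$. A basis of real holomorphic forms is
$$\omega_j=\frac{b_j}{2\pi}\,Q_j(x)\,\frac{\mathrm dx}{y},\qquad Q_j(x)=\frac{Q(x)}{x+b_j^2}.$$

For $i\leq g$, we use $Q$ as a coordinate on each half of $O_i$. Note that $Q_j/Q'$ takes the value $\delta_{ij}$ at $-b_i^2$. For a suitable orientation of $O_i$, we get
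$$\int_{O_i}\omega_j=\frac{b_j}{\pi}\int_{-\rho}^{\rho}\frac{Q_j(x)}{Q'(x)\sqrt{-x}}\,\frac{\mathrm dQ}{\sqrt{\rho^2-Q^2}}\ \xrightarrow[\rho\to0]{}\ \delta_{ij}.$$
On $O_{g+1}$ we put $x=t^2$ and $y=t\sqrt{Q^2-\rho^2}$, with $t\in\R$. Then
$$\omega_j=\frac{Q}{\sqrt{Q^2-\rho^2}}\cdot\frac{b_j\dd t}{\pi(t^2+b_j^2)},$$
and the first factor tends to $1$ uniformly as $\rho\to0$. The subsets $J_i=\{R^{i-1/2}<|t|<R^{i+1/2}\}$ of $O_{g+1}$, $1\leq i\leq g$, are disjoint, and
$$\int_{J_i}\omega_j\ \xrightarrow[\rho\to0]{}\ \frac2\pi\Big(\arctan R^{i-j+\frac12}-\arctan R^{i-j-\frac12}\Big)\ \xrightarrow[R\to\infty]{}\ \delta_{ij}.$$

The ovals $O_1,\dots,O_g$ span a sublattice of finite index in $\Lambda$, so $\Delta\leq|\det(\int_{O_i}\omega_j)|$. Take $R$ large and then $\rho$ small. For every choice of $B_i\in\{J_i,O_i\}$, $1\leq i\leq g$, we obtain
\begin{equation}\label{cell}
\frac1\Delta\int_{B_1\times\dots\times B_g}\big|\det\big(\omega_j(x_i)\big)\big|\ \geq\ \frac{\big|\det\big(\int_{B_i}\omega_j\big)\big|}{\big|\det\big(\int_{O_i}\omega_j\big)\big|}\ \geq\ 1-\eta.
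\end{equation}

Now choose an injection $\sigma:\{1,\dots,k\}\to\{1,\dots,g\}$. When $n_i$ is even, choose $B_{\sigma(i)}\in\{J_{\sigma(i)},O_{\sigma(i)}\}$. For all other indices $j$, set $B_j=J_j$. Consider the tuples $(p_1,\dots,p_k,E)$ such that $p_i\in B_{\sigma(i)}$ and $E$ has one point in each $B_j$ with $j$ outside the image of $\sigma$. For these tuples, $\sum n_ip_i+E$ has even degree on $O_1,\dots,O_g$, so they lie in $\cI_{\lambda,\bn}$. By \eqref{omega} and \eqref{cell}, they form a set of $\Omega$-measure at least $1-\eta$. There are $\frac{g!}{(g-k)!}\prod\gcd(2,n_i)$ choices, and they give disjoint sets.
\end{proof}

\begin{rem}
When all the $n_i$ are odd, the bound is attained in every degree. Take a curve with at least $g$ ovals and a type with $|\lambda|=g$. On $\cI_{\lambda,\bn}$, the divisor $p_1+\dots+p_k+E$ has one point on each of $g$ ovals. Such a divisor is nonspecial, by the classical remark that a nonzero real holomorphic form has an even number of zeros on each oval and only $2g-2$ zeros in all. Thus $\pi_\bn$ is a covering over $P^d_\lambda$. For $\bn=\mathbf 1$ it has $g!/(g-k)!$ sheets. By Theorem \ref{mean}, every $L\in P^d_\lambda$ has exactly $\frac{g!}{(g-k)!}\,n_1\cdots n_k$ real contacts.
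\end{rem}

\subsection{End of the proofs of Theorem \ref{num} and Corollaries \ref{mn} and \ref{pluri}}\label{secend}

\begin{proof}[Proof of Theorem \ref{num}]
The estimate follows by summing Theorem \ref{equi} over the $s^k$ products of ovals. Simplicity is a nonempty Zariski open condition on $X^k\times X^{(g-k)}$, so $\Omega$ is positive almost everywhere on $\cI$. Hence $c(X,\lambda,\bn)=0$ only if $\cI_{\lambda,\bn}$ is empty, and then there are no real contacts. The bound \eqref{klein} and its optimality are Propositions \ref{upper} and \ref{sharp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mn}]
We have $n+g-1\equiv|\lambda|\pmod2$, so the measure $\mu_\lambda=\mu_{\lambda,(n)}$ depends only on $\lambda$. The estimate follows from Theorem \ref{equi} and Lemma \ref{weight}, and it also holds if the points are counted without weights. The third item is the case $k=1$ of Theorem \ref{num}.

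The part of $\cI_{\lambda,(n)}$ lying over $O_j$ is $O_j\times Y$, where $Y\subset\R X^{(g-1)}$ is the set of divisors of type $\lambda+ne_j$. It coincides with the part of $\cI_{\tau,(1)}$ over $O_j$, for $\tau=\lambda+(n-1)e_j$. The real contacts of order $1$ of a general line bundle in $P^g_\tau$ correspond to the real points of its effective divisor. The first item thus follows from Theorem \ref{mean}.

Since $|\lambda+ne_j|\equiv g-1\pmod2$ and $s\leq g+1$, the set $Y$ is empty exactly when $|\lambda+ne_j|=g+1$. In this case there is no inflection point on $O_j$. Otherwise, the density of $\mu_\lambda$ at $p\in O_j$ is obtained by integrating $\Omega$ along the compact manifold $\{p\}\times Y$, so it is continuous. For a general $E\in X^{(g-1)}$ we have $p\notin E$ and $h^0(p+E)=1$, because $h^0(K_X(-p))=g-1$. So $\Omega$ is positive almost everywhere on $\{p\}\times Y$, and the density is positive.
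\end{proof}

\begin{proof}[Proof of Corollary \ref{pluri}]
The canonical bundle has type $0$, because the ovals are orientable. For $m\geq2$, the bundle $K_X^m$ is nonspecial and $n=(2m-1)(g-1)$, which is odd exactly when $g$ is even. The exceptional case of Corollary \ref{mn} does not occur for $\lambda=0$. This gives the asymptotic formula with $c(X)=\mu_0(\R X)>0$, the density statement and the upper bounds. When $d$ is even, the type in Proposition \ref{sharp} is $0$, so these bounds are optimal.
\end{proof}

\begin{rem}
On a hyperelliptic curve with a real ramification point, the $g^1_2$ has type $0$. Its $\ell$-th multiple, which is the series considered in \cite{bcg}, therefore has $2c(X)\ell+O(\ell^{1-\delta})$ real inflection points. For a curve $y^2=f(x)$ of genus two, formula \eqref{omega} gives
$$c(X)=\frac1\Delta\sum_{j=1}^s\iint_{O_j\times O_j}|x-x'|\,\left|\frac{\mathrm dx}{y}\right|\,\left|\frac{\mathrm dx'}{y'}\right|,$$
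where $\Delta$ is computed in the basis $\mathrm dx/y$, $x\,\mathrm dx/y$.

In contrast with genus one, the constant is not determined by topology. Indeed, for even $g$ the divisor $D_0$ has no real point with positive probability, so $c(X)<g$ for every $X$. Yet $c(X)$ comes arbitrarily close to $g$ on curves with $g+1$ ovals.
\end{rem}

\begin{thebibliography}{99}
\bibitem{am} O. Amini, \emph{Equidistribution of Weierstrass points on curves over non-Archimedean fields}, arXiv:1412.0926.
\bibitem{an} M. Ancona, \emph{Expected number and distribution of critical points of real Lefschetz pencils}, Ann. Inst. Fourier 70 (2020).
\bibitem{acgh} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of algebraic curves, Vol. I}, Springer, 1985.
\bibitem{bcg} I. Biswas, E. Cotterill and C. Garay L\'opez, \emph{Real inflection points of real hyperelliptic curves}, arXiv:1708.08400.
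\bibitem{bl} E. Brugall\'e and L. L\'opez de Medrano, \emph{Inflection points of real and tropical plane curves}, arXiv:1102.2478.
\bibitem{cg} E. Cotterill and C. Garay L\'opez, \emph{Real inflection points of real linear series on an elliptic curve}, arXiv:1804.06524.
\bibitem{dm} L. van den Dries and C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996), 497--540.
\bibitem{ga} C. Garay L\'opez, \emph{Tropical intersection theory, and real inflection points of real algebraic curves}, PhD thesis, Universit\'e Pierre et Marie Curie, 2015.
\bibitem{gh} B. Gross and J. Harris, \emph{Real algebraic curves}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 157--182.
\bibitem{kl} F. Klein, \emph{Eine neue Relation zwischen den Singularit\"aten einer algebraischen Curve}, Math. Ann. 10 (1876), 199--209.
\bibitem{mu} D. Mumford, \emph{Curves and their Jacobians}, University of Michigan Press, 1975.
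\bibitem{ns} F. Nazarov and M. Sodin, \emph{Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions}, J. Math. Phys. Anal. Geom. 12 (2016), 205--278.
\bibitem{ne} A. Neeman, \emph{The distribution of Weierstrass points on a compact Riemann surface}, Ann. of Math. 120 (1984), 317--328.
\bibitem{ol} B. Olsen, \emph{On higher order Weierstrass points}, Ann. of Math. 95 (1972), 357--364.
\bibitem{pw} J. Pila and A. Wilkie, \emph{The rational points of a definable set}, Duke Math. J. 133 (2006), 591--616.
\bibitem{ra} B. Randol, \emph{The behavior under projection of dilating sets in a covering space}, Trans. Amer. Math. Soc. 285 (1984), 855--859.
\bibitem{ri} D. H. Richman, \emph{The distribution of Weierstrass points on a tropical curve}, arXiv:1809.07920.
\bibitem{ss} M. Shub and S. Smale, \emph{Complexity of Bezout's theorem II: volumes and probabilities}, in Computational algebraic geometry, Progr. Math. 109, Birkh\"auser, 1993, 267--285.
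\bibitem{st} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.
\end{thebibliography}

\end{document}
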